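\documentclass[amsmath,amsfonts,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textsc{Proof}.}{\hfill$\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sign}{\mathrm{sgn}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title{On an Anticommutation Relation for the Chandrasekhar-Page Angular Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Batic, Schmid and Winklmeier showed that the eigenvalues of the Chandrasekhar-Page angular equation are analytic
functions of $\mu=am$ and $\nu=a\omega$ which solve a quasi-linear partial differential equation. We give a short,
self-contained proof of this theorem for all real $\kappa\geq\frac12$ and all $(\mu,\nu)\in\R^2$. It rests on one
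relation: the anticommutator of the angular operator with a suitable bounded matrix function is again a bounded
matrix function. The partial differential equation is the expectation value of this relation, and a special case of
the relation determines the eigenvalues at $\mu=\nu=0$. No expansion of solutions at the singular points, no limit
point theory and no special functions are needed.
\end{abstract}

\maketitle

\section{Introduction}

When the Dirac equation is separated in the Kerr-Newman geometry, its angular part becomes the Chandrasekhar-Page
equation \cite[Chap.~10, Sec.~104]{Chandra}. After a factor $\sqrt{\sin\theta}$ has been absorbed into the unknown
$S=(S_1,S_2)^{\mathrm T}$, it reads
\begin{equation}\label{CP}
\mathfrak{A}S := JS'+VS=\lambda S,\quad \theta\in(0,\pi),
\end{equation}
where
\begin{equation*}
J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
V:=\begin{pmatrix}-\mu\cos\theta&-Q\\-Q&\mu\cos\theta\end{pmatrix},\quad
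Q:=\frac{\kappa}{\sin\theta}+\nu\sin\theta.
\end{equation*}
Here $\kappa$ is the azimuthal quantum number, and $\mu=am$, $\nu=a\omega$ are the products of the Kerr parameter
with the mass and the energy of the particle. We call $\lambda$ an \emph{eigenvalue} if \eqref{CP} has a nonzero
square-integrable solution. Throughout, $\mu$ and $\nu$ are real and $\kappa\geq\frac12$ is any real number. The main
theorem of Batic, Schmid \& Winklmeier \cite[Theorem~1]{BSW} states that the eigenvalues are analytic functions
$\lambda_j(\kappa;\mu,\nu)$ of $(\mu,\nu)\in\R^2$ which satisfy
\begin{equation}\label{PDE}
(\mu-2\nu\lambda)\frac{\partial\lambda}{\partial\mu}+(\nu-2\mu\lambda)\frac{\partial\lambda}{\partial\nu}
+2\kappa\mu+2\mu\nu=0
\end{equation}
and take the initial values
\begin{equation}\label{Init}
\lambda_j(\kappa;0,0)=\sign(j)\left(\kappa-\half+|j|\right),\quad j\in\Z\setminus\{0\}.
\end{equation}
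The purpose of this paper is to give a simpler proof of the whole of this statement.

Two proofs of \eqref{PDE} appear in \cite{BSW}. The first sets up a differential system for three quadratic
expressions in an eigenfunction and integrates by parts twice. The boundary terms are removed by a decay estimate,
which comes from a transformation to a system with regular singular points, Frobenius series and Levinson's theorem.
The second proof uses monodromy preserving deformations. In both, self-adjointness is taken from limit point theory,
and \eqref{Init} is obtained by reduction to Jacobi's equation. Schmid \cite{Schmid1} later developed a deformation
method for general linear Hamiltonian systems, with \eqref{CP} among the examples. That method requires smoothness
and integrability properties of the eigenfunctions and their parameter derivatives; in \cite[Sec.~2]{Schmid2}, where
it is applied to a related system, they are checked by expansions at the singular points.

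Our proof needs no such local analysis. In Section II we invert the operator for $\mu=\nu=0$ by a quadrature. This
gives a self-adjoint family with discrete, simple spectrum, whose eigenvalues are analytic by the usual perturbation
argument. In Section III we compute one anticommutator and read off both \eqref{PDE} and \eqref{Init}, which
completes the proof. As an application we then recover the power series expansion of \cite{BSW}. The only results
used without proof are textbook facts: the spectral theorem for operators with compact resolvent, the stability of
self-adjointness under bounded symmetric perturbations and the contour integral for a spectral projection (see
\cite{Kato} for these), and the single-valuedness of analytic continuation in a simply connected domain.

\section{The angular operator and its eigenvalue branches}

Let $\mathcal H:=L^2((0,\pi),\C^2)$, with scalar product $(\cdot\,,\cdot)$, and let $A=A(\mu,\nu)$ be the operator
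$S\mapsto\mathfrak AS$ on the maximal domain
\begin{equation*}
\mathcal D:=\{S\in\mathcal H : S\text{ is locally absolutely continuous and }\mathfrak AS\in\mathcal H\}.
\end{equation*}
Its eigenvalues are exactly those of \eqref{CP}. With $A_0:=A(0,0)$ we have
\begin{equation*}
A(\mu,\nu)=A_0+T(\mu,\nu),\quad
T(\mu,\nu):=\begin{pmatrix}-\mu\cos\theta&-\nu\sin\theta\\-\nu\sin\theta&\mu\cos\theta\end{pmatrix}.
\end{equation*}
The multiplication operator $T(\mu,\nu)$ is bounded, symmetric and linear in $(\mu,\nu)$. In particular,
$\mathcal D$ does not depend on $(\mu,\nu)$.

\begin{lemma}\label{Basic}
The operator $A(\mu,\nu)$ is self-adjoint, has compact resolvent, and its eigenvalues are simple. Moreover, $0$ is
not an eigenvalue of $A_0$.
\end{lemma}

\begin{proof}
The increasing function $w(\theta):=\tan^\kappa\frac\theta2$ satisfies $w'/w=\kappa/\sin\theta$, so $A_0S=f$ means
\begin{equation*}
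(wS_1)'=-wf_2,\quad (S_2/w)'=f_1/w.
\end{equation*}
For $f=0$ the solutions are $(c_1/w,\,c_2w)^{\mathrm T}$. As $2\kappa\geq1$, neither $1/w$ nor $w$ is
square-integrable, and thus $A_0$ is injective. For any $f\in\mathcal H$ a solution is $S=Gf$, where
\begin{equation}\label{Green}
(Gf)_1(\theta):=-\int_0^\theta\frac{w(t)}{w(\theta)}\,f_2(t)\,\dd t,\quad
(Gf)_2(\theta):=-\int_\theta^\pi\frac{w(\theta)}{w(t)}\,f_1(t)\,\dd t.
\end{equation}
The two kernels are transposes of each other and take values in $[0,1]$. Hence $G$ is a self-adjoint
Hilbert-Schmidt operator, and $A_0=G^{-1}$ is self-adjoint with compact resolvent. Both properties survive the
addition of $T(\mu,\nu)$.

By \eqref{Green}, every $S\in\mathcal D=G\mathcal H$ is bounded and satisfies $S_1(\theta)\to0$ as $\theta\to0$. The
Wronskian $S_1\tilde S_2-S_2\tilde S_1$ of two eigenfunctions for the same eigenvalue therefore tends to $0$. It is
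also constant, because \eqref{CP} is the system $S'=J(V-\lambda)S$, whose matrix has trace zero. So $S$ and
$\tilde S$ are linearly dependent.
\end{proof}

\begin{remark}
The restriction of $A$ to $C_0^\infty((0,\pi),\C^2)$ has the maximal operator $A$ as its adjoint, so its closure is
$A^\ast=A$. Thus $A$ is the operator considered in \cite{BSW}. The idea of obtaining compactness from a
Hilbert-Schmidt inverse of the off-diagonal part is found in the work of Winklmeier, see \cite[Sec.~4]{Winkl}.
\end{remark}

By a \emph{branch} we mean a real analytic function $\lambda:\R^2\to\R$ such that $\lambda(\mu,\nu)$ is an eigenvalue
of $A(\mu,\nu)$ at every point. The next lemma is standard (compare \cite[Chap.~VII]{Kato}); we include the proof
since there are two parameters.

\begin{lemma}\label{Branch}
Each eigenvalue of each operator $A(\mu,\nu)$ lies on exactly one branch $\lambda$. If $S$ is a normalised
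eigenfunction for this eigenvalue, then the Hellmann-Feynman formula
\begin{equation}\label{HF}
h_1\frac{\partial\lambda}{\partial\mu}+h_2\frac{\partial\lambda}{\partial\nu}=(T(h)S,S),\quad h=(h_1,h_2)\in\R^2,
\end{equation}
holds at the point $(\mu,\nu)$.
\end{lemma}

\begin{proof}
Put $p=(\mu,\nu)$, and let $\Gamma$ be a circle in the resolvent set of $A(p)$ which surrounds the given eigenvalue
$\lambda(p)$ and no other. By the Neumann series, the spectral projection
\begin{equation*}
P(h):=\frac1{2\pi i}\oint_\Gamma\bigl(z-A(p)-T(h)\bigr)^{-1}\dd z
\end{equation*}
is analytic for small $h$, and so it has rank one, like $P(0)$. Hence $A(p+h)$ has exactly one eigenvalue
$\lambda(p+h)$ inside $\Gamma$, with eigenfunction $P(h)S$. The scalar product of its eigenvalue equation with $S$
gives
\begin{equation}\label{Local}
\lambda(p+h)=\lambda(p)+\frac{(T(h)P(h)S,S)}{(P(h)S,S)}.
\end{equation}
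This proves local analyticity and, as $P(0)S=S$, also \eqref{HF}.

By \eqref{HF}, both partial derivatives have modulus at most $1$. So if $\lambda$ has been continued along a
polygonal path up to, but excluding, some point, then it has a finite limit there. The limit is an eigenvalue, since
a point of the resolvent set stays in it under small bounded perturbations, and the local result carries the
continuation further. Thus $\lambda$ continues along all polygonal paths and defines a branch, because $\R^2$ is
simply connected. Two branches which agree at one point agree near it by local uniqueness, and hence everywhere.
\end{proof}

\section{An anticommutation relation and the partial differential equation}

The following identity is the heart of the proof. Note the order of the arguments in $N$.

\begin{lemma}\label{Anti}
Let $A=A(\mu,\nu)$ and $N:=T(\nu,\mu)$. Then $N\mathcal D\subset\mathcal D$, and on $\mathcal D$ we have
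\begin{equation}\label{Key}
AN+NA=T(\mu,\nu)+2\mu(\kappa+\nu).
\end{equation}
\end{lemma}

\begin{proof}
Symmetric $(2\times2)$ matrices of trace zero anticommute with $J$, and the anticommutator of two such matrices with
first rows $(x,y)$ and $(\tilde x,\tilde y)$ is the scalar $2(x\tilde x+y\tilde y)$. Therefore
\begin{equation*}
JN+NJ=0,\quad VN+NV=2\left(\mu\nu\cos^2\theta+\mu Q\sin\theta\right)=2\mu(\kappa+\nu),
\end{equation*}
while differentiation with respect to $\theta$ gives $JN'=T(\mu,\nu)$. For $S\in\mathcal D$ it follows that
\begin{equation*}
\mathfrak A(NS)+N\mathfrak AS=(JN+NJ)S'+(JN'+VN+NV)S=T(\mu,\nu)S+2\mu(\kappa+\nu)S
\end{equation*}
almost everywhere. Since $N\mathfrak AS$ and the right-hand side lie in $\mathcal H$, so does $\mathfrak A(NS)$.
Hence $NS\in\mathcal D$.
\end{proof}

\begin{lemma}\label{Ladder}
The eigenvalues of $A_0$ are the numbers $\pm(\kappa+\frac12+n)$, $n=0,1,2,\ldots$
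\end{lemma}

\begin{proof}
The symmetric operator $R:=T(1,1)$ satisfies $R^2=I$. For $\mu=\nu=1$ we have $A=A_0+R$ and $N=R$, so \eqref{Key}
becomes
\begin{equation}\label{Hecke}
BR+RB=2\kappa,\quad B:=A_0-\half.
\end{equation}
Let $A_0S=\lambda S$ with $\|S\|=1$, and put $b:=\lambda-\frac12$ and $\tilde S:=bRS-\kappa S$. From \eqref{Hecke}
we get $b\,(RS,S)=\kappa$ and $BRS=2\kappa S-bRS$, whence
\begin{equation*}
B\tilde S=-b\tilde S,\quad \|\tilde S\|^2=b^2-\kappa^2.
\end{equation*}
Thus $|\lambda-\frac12|\geq\kappa$, and if the inequality is strict, then $1-\lambda$ is an eigenvalue too.
Moreover, the spectrum is symmetric about $0$, as $\mathrm{diag}(1,-1)$ anticommutes with $A_0$.

By Lemma \ref{Basic} and this symmetry, $A_0$ has a positive eigenvalue. Let $\lambda$ be any such eigenvalue. Since
$\kappa\geq\frac12$, the inequality above gives $\lambda\geq\kappa+\frac12$. If $\lambda>\kappa+\frac12$, then
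$\lambda-1=-(1-\lambda)$ is again a positive eigenvalue. This descent must stop, and it can stop only at
$\kappa+\frac12$. So $\kappa+\frac12$ is an eigenvalue, and $\lambda$ exceeds it by an integer. Conversely,
$|-\lambda-\frac12|>\kappa$, so $\lambda+1=1-(-\lambda)$ is always an eigenvalue. As $0$ is not an eigenvalue, the
lemma follows.
\end{proof}

\begin{theorem}[{\cite[Theorem~1]{BSW}}]\label{Main}
Let $\kappa\in[\frac12,\infty)$. The eigenvalues of $A(\mu,\nu)$ can be enumerated in increasing order as
$\lambda_j(\kappa;\mu,\nu)$, $j\in\Z\setminus\{0\}$, in such a way that each $\lambda_j$ is analytic in
$(\mu,\nu)\in\R^2$, has the initial value \eqref{Init}, and satisfies the partial differential equation \eqref{PDE}
on $\R^2$.
\end{theorem}

\begin{proof}
By Lemmas \ref{Branch} and \ref{Ladder}, the branches exhaust the spectrum, never meet, and can be labelled by their
values \eqref{Init} at the origin. Let $\lambda$ be a branch and $S$ a normalised eigenfunction at $(\mu,\nu)$.
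Since $A$ is symmetric on $\mathcal D$, the relation \eqref{Key} gives
\begin{equation*}
2\lambda\,(T(\nu,\mu)S,S)=(T(\mu,\nu)S,S)+2\mu(\kappa+\nu).
\end{equation*}
By \eqref{HF}, this says that
\begin{equation*}
2\lambda\left(\nu\frac{\partial\lambda}{\partial\mu}+\mu\frac{\partial\lambda}{\partial\nu}\right)
=\mu\frac{\partial\lambda}{\partial\mu}+\nu\frac{\partial\lambda}{\partial\nu}+2\kappa\mu+2\mu\nu,
\end{equation*}
which is \eqref{PDE}.
\end{proof}

\begin{remark}
Written as an integral, the expectation value of \eqref{Key} is the identity reached in \cite[Sec.~III]{BSW} by
integration by parts, and the use of \eqref{HF} is taken from there. The underlying pointwise matrix identity can
also be read as a deformation equation in the sense of \cite{Schmid1,Schmid2}, with deformation matrix $JN$. The
simplification lies in treating it as a relation between operators on the maximal domain. In this form it shows by
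itself that $NS\in\mathcal D$, so that no boundary term has to be estimated, and it also yields \eqref{Init}. The
vector $\tilde S$ in Lemma \ref{Ladder} comes from a known device: \eqref{Hecke} and $R^2=I$ are the relations of the
graded affine Hecke algebra of rank one, and $RB-\kappa$ is its usual intertwining element, see
\cite{Lusztig,Opdam}. No result from that theory is used here.
\end{remark}

We close with the power series which is derived from \eqref{PDE} in \cite[Sec.~III]{BSW}. Fix $j$, put
$\alpha:=\nu-\mu$ and $\beta:=\nu+\mu$, and write $\lambda_j=\sum_{m,n\geq0}c_{m,n}\alpha^m\beta^n$ near the origin.
In these variables \eqref{PDE} reads
\begin{equation*}
(\alpha\partial_\alpha+\beta\partial_\beta)\lambda+(\alpha\partial_\alpha-\beta\partial_\beta)\lambda^2
=\kappa(\alpha-\beta)+\half(\alpha^2-\beta^2)=:\sum_{m,n}d_{m,n}\alpha^m\beta^n.
\end{equation*}
Hence $c_{0,0}$ is given by \eqref{Init}, and for $m+n>0$
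\begin{equation}\label{Rec}
\bigl(m+n+2(m-n)c_{0,0}\bigr)c_{m,n}=d_{m,n}+(n-m)
\sum_{\substack{0\leq r\leq m,\ 0\leq s\leq n\\ 0<r+s<m+n}}c_{r,s}\,c_{m-r,n-s}.
\end{equation}
For rational $\kappa$ the factor on the left may vanish. In \cite{BSW} this is overcome by a further expansion in
$\kappa$; the same idea can be put as follows.

\begin{corollary}
Solve \eqref{Rec} with $\kappa$ as an indeterminate. The resulting rational functions have no poles in
$[\frac12,\infty)$, and their values are the coefficients $c_{m,n}$ for every $\kappa\geq\frac12$.
\end{corollary}

\begin{proof}
The factor on the left of \eqref{Rec} is a nonzero polynomial in $\kappa$ of degree at most one with integer
coefficients. So the rational functions are well defined and equal the $c_{m,n}$ for irrational $\kappa$. It
suffices to show that $c_{m,n}$ is continuous in $\kappa$. By dominated convergence in \eqref{Green}, $G$ is norm
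continuous in $\kappa$, and hence so is $(z-A_0)^{-1}=G(zG-I)^{-1}$, uniformly for $z\in\Gamma$. Here we take
$p=(0,0)$ in the proof of Lemma \ref{Branch} and keep $\Gamma$ fixed while $\kappa$ varies slightly. By the Neumann
series, the Taylor coefficients of $P(h)$ are continuous in $\kappa$, and the unit vector $S$ in the range of $P(0)$
can be chosen continuously as well. The claim now follows from \eqref{Local}.
\end{proof}

\end{document}
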